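# A one-step injection for the Björner–Wachs inequality for order polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pak and Panova extended the Björner–Wachs inequality to order polynomials, using the FKG inequality on Shepp's lattice. We prove their theorem from the definitions, by an injection that adds a constant to some values of an order-preserving map. Two variants of the injection answer questions from their paper. One proves a sharper bound that they obtained only under the Kahn–Saks monotonicity conjecture. The other gives a coefficientwise $q$-analogue.

## 1. Introduction

Let $P$ be a poset with $n$ elements, $r$ of them maximal. For $x\in P$ put
$$B(x)=\{y\in P: y\succeq x\},\qquad b(x)=|B(x)|.$$
Fix an integer $t\ge1$ and write $[t]=\{1,\dots,t\}$. Let $\mathcal O(P)$ be the set of maps $g:P\to[t]$ with $g(y)\le g(z)$ whenever $y\prec z$. The order polynomial is $\Omega(P,t)=|\mathcal O(P)|$.

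Our subject is the lead theorem of *Effective poset inequalities* [CPP]. We do not treat the independent results of that paper, such as those on the Sidorenko and Stanley inequalities.

**Theorem 1** (Chan–Pak–Panova [CPP, Theorem 1.2]). *For every finite poset $P$ and every $t\ge1$,*
$$\Omega(P,t)\ \ge\ t^r(t+1)^{n-r}\prod_{x\in P}\frac1{b(x)}.\tag{1}$$

For $t=0$ and nonempty $P$, both sides vanish. Letting $t\to\infty$ gives the Björner–Wachs inequality [BW]: the poset $P$ has at least $n!/\prod_x b(x)$ linear extensions.

### Previous proofs

The limiting inequality has an injective proof [BW], a probabilistic proof by Hammett and Pittel [HP], and a short generating function proof by Reiner [CPP, §5.1]. These do not give (1).

The only proof of (1) that I know is the original one [CPP, §§4.1–4.3], which is also the one cited in the survey [CP2, §6]. It has five steps.

1. Construct Shepp's distributive lattice and a log-supermodular function on it [Sh].
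2. Apply the FKG inequality to obtain Shepp's correlation inequality.
3. Deduce that $\Omega(P,t)\,\Omega(P-x-y,t)\ge\Omega(P-x,t)\,\Omega(P-y,t)$ for distinct minimal elements $x,y$.
4. Bound $\Omega(P,t)/\Omega(P-x,t)$ by a binomial expansion when $x$ is the only minimal element. Reduce the general case to this one by iterating step 3.
5. Induct on $n$.

Inequalities like the one in step 3 can also be obtained from the Ahlswede–Daykin inequality [CP1] or by Lam–Pylyavskyy cell transfer [LP]. Using those tools replaces steps 1 and 2, but still requires a correlation inequality and step 4.

### What is new

Section 2 replaces steps 1–4 by one explicit injection and keeps only the final induction. It uses no lattice, correlation inequality, binomial expansion or linear extension, and it relies on no outside result. **Section 2 alone is the complete proof of Theorem 1.**

The remaining sections show that the method gives more.

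**Theorem 2.** *For every finite poset $P$ and every $t\ge1$,*
$$\Omega(P,t)\ \ge\ t^r\prod_{x\text{ not maximal}}\Big(\frac{t}{b(x)}+\frac12\Big).$$

This is proved in [CPP, Theorem 4.13] assuming the Kahn–Saks monotonicity conjecture, which says that $\Omega(P,t)/t^n$ is weakly decreasing in $t$. An unconditional proof is requested there and in [CP2, §6]. We neither use nor prove that conjecture.

For the $q$-analogue, put
$$|g|=\sum_y\big(g(y)-1\big),\qquad \Omega_q(P,t)=\sum_{g\in\mathcal O(P)}q^{|g|},\qquad (k)_q=1+q+\dots+q^{k-1}.$$
Write $\ge_q$ for coefficientwise inequality.

**Theorem 3.** *For every finite poset $P$ and every $t\ge1$,*
$$\Omega_q(P,t)\prod_{x\in P}\big(b(x)\big)_q\ \ge_q\ (t)_q^{\,r}\,(t+1)_q^{\,n-r}.$$

Whether (1) has a $q$-analogue is asked in [CPP, Remark 5.8]. In Section 5 we also find the equality cases of (1) and show that its defect is in $\#\mathsf P$.

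Several ingredients have earlier sources. Inserting the elements one at a time, and recording one of $b(x)$ possibilities for each, is the scheme of [BW]. Reiner's proof adds multiples of the indicator function of $B(x)$. We instead raise only a bottom part of $B(x)$, which keeps all values at most $t$. The use of labels and descents in Sections 3 and 4 comes from Stanley's theory of $P$-partitions [St, §3.15].

## 2. Proof of Theorem 1

Write $\mathbf 1_L$ for the indicator function of a set $L$.

**Lemma.** *If $x$ is minimal in $P$ and $b(x)\ge2$, there is an injection*
$$\mathcal O(P-x)\times\{0,1,\dots,t\}\ \longrightarrow\ \mathcal O(P)\times[b(x)].$$

*Proof.* Given $(g,s)$, extend $g$ to $P$ by $g(x)=0$. Take the values on $B(x)$ that are at most $s$, and raise them together until the largest equals $s$. That is, put
$$L=\{y\in B(x):g(y)\le s\},\qquad d=s-\max_L g,\qquad h=g+d\,\mathbf 1_L .$$
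Then $x\in L$, $d\ge 0$, and
$$h(x)=d,\qquad \max_L h=s,\qquad h>s\ \text{ on } B(x)\setminus L.\tag{2}$$
Send $(g,s)$ to $(h^+,|L|)$, where $h^+=h+\mathbf 1_{\{x\}}$.

*The map $h^+$ lies in $\mathcal O(P)$.* Let $y\prec z$.

- If $y\notin L$, then $h(y)=g(y)\le g(z)\le h(z)$.
- If $y,z\in L$, then $h(z)-h(y)=g(z)-g(y)\ge0$.
- If $y\in L$ and $z\notin L$, then $z\in B(x)$, so $h(y)\le s<h(z)$.

For $y=x$ the inequality is always strict, since $g(x)=0<g(z)$. So $h^+$ is order-preserving. Its values on $P-x$ lie in $[t]$ because $s\le t$. Finally, some $z\succ x$ exists, so $1\le h^+(x)\le h(z)\le t$.

*The pair $(h^+,|L|)$ determines $(g,s)$.* It determines $h$. By (2), $L$ is the set of the $|L|$ elements of $B(x)$ with the smallest values of $h$, and there is no tie at the cutoff. Then $s=\max_L h$ and $g=h-h(x)\mathbf 1_L$. ∎

*Proof of Theorem 1.* Induct on $n$, the empty poset being trivial. Let $x$ be minimal. Deleting $x$ changes no $B(y)$ with $y\ne x$. If $x$ is also maximal, it is isolated, so $\Omega(P,t)=t\,\Omega(P-x,t)$. Otherwise the Lemma gives
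$$\Omega(P,t)\ge\frac{t+1}{b(x)}\,\Omega(P-x,t).$$
In each case the factor is the one that $x$ contributes to the right side of (1). ∎

**Example.** Let the relations be $x\prec y$, $x\prec z$ and $u\prec y$. Take $t=6$, $s=4$, and let $g$ have values $(0,2,2,6)$ on $(x,u,y,z)$. Then $L=\{x,y\}$, $d=2$ and $h=(2,2,4,6)$. The output is $h^+=(3,2,4,6)$ together with $|L|=2$.

## 3. Proof of Theorem 2

Let $x$ be minimal with $b=b(x)\ge2$, and put $U=B(x)\setminus\{x\}$. By the same induction, it suffices to prove
$$b\,\Omega(P,t)\ \ge\ \Big(t+\frac b2\Big)\,\Omega(P-x,t).\tag{3}$$
We now let the raised values meet the values above them, and break ties at random.

**A fixed tie-breaking rule.** Fix any bijection $\lambda:U\to[b-1]$, not necessarily order-preserving, and set $\lambda(x)=0$. Given $g\in\mathcal O(P-x)$, this time extend it by $g(x)=1$. List $B(x)$ as $y_1=x,y_2,\dots,y_b$ by increasing value of $g$, breaking ties by increasing $\lambda$. Put $a_k=g(y_k)$ and $a_{b+1}=t$.

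Call $k<b$ a *descent* if $\lambda(y_k)>\lambda(y_{k+1})$. For $k\in[b]$, let $\varepsilon_k=1$ if $k$ is a descent and $\varepsilon_k=0$ otherwise. Put $\operatorname{des}_\lambda(g)=\sum_k\varepsilon_k$. Our way of breaking ties ensures that $a_{k+1}-a_k\ge\varepsilon_k$.

For each pair of integers $(k,d)$ with
$$1\le k\le b,\qquad 0\le d\le a_{k+1}-a_k-\varepsilon_k,\tag{4}$$
put $L=\{y_1,\dots,y_k\}$ and $h=g+d\,\mathbf 1_L$. Then $h\le a_{k+1}\le t$ on $L$, and $h\ge a_{k+1}$ on $B(x)\setminus L$. The three cases in the Lemma, now with a weak inequality in the third, show that $h\in\mathcal O(P)$.

By (4), sorting $B(x)$ by $h$, with ties broken by $\lambda$, gives the same list $y_1,\dots,y_b$. So $(h,k)$ determines $L$, then $d=h(x)-1$, and then $g$. Thus $(g,k,d)\mapsto(h,k)$ is injective.

For a given $g$, the number of pairs satisfying (4) is
$$\sum_{k=1}^b(a_{k+1}-a_k+1-\varepsilon_k)=t+b-1-\operatorname{des}_\lambda(g).$$
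Therefore, for every $\lambda$,
$$b\,\Omega(P,t)\ \ge\sum_{g\in\mathcal O(P-x)}\big(t+b-1-\operatorname{des}_\lambda(g)\big).\tag{5}$$

**Averaging.** Fix $g$ and choose $\lambda$ uniformly at random. Let $m_1,\dots,m_\ell$ be the sizes of the nonempty level sets of $g$ on $U$, in increasing order of value. Their sum is $b-1$.

A descent can occur only at the boundary between two consecutive level sets in $U$. If their sizes are $u$ and $v$, a descent occurs unless every label in the first is smaller than every label in the second. Its probability is therefore
$$1-\binom{u+v}{u}^{-1}\ \le\ \frac{u+v}{4}.$$
This inequality reads $\frac12\le\frac12$ for $u+v=2$ and $\frac23\le\frac34$ for $u+v=3$, and it is trivial for $u+v\ge4$. Hence
$$\mathbb E\operatorname{des}_\lambda(g)\ \le\ \sum_{i=1}^{\ell-1}\frac{m_i+m_{i+1}}4=\frac{2(b-1)-m_1-m_\ell}{4}\ \le\ \frac b2-1 .$$
Averaging (5) over $\lambda$ gives (3). ∎

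The constant $\frac12$ is best possible. If $P$ consists of one element below an antichain of size $n-1\ge1$, then
$$\Omega(P,t)=\sum_{a=1}^t a^{n-1}=t^{n-1}\Big(\frac tn+\frac12+O(1/t)\Big).$$

## 4. Proof of Theorem 3

An isolated element multiplies $\Omega_q$ by $(t)_q$. Multiplication by a polynomial with nonnegative coefficients preserves $\ge_q$. By the same induction, it therefore suffices to prove
$$(m+1)_q\,\Omega_q(P,t)\ \ge_q\ (t+1)_q\,\Omega_q(P-x,t),$$
where $x$ is minimal and $U=B(x)\setminus\{x\}$ has size $m\ge1$. We do this by constructing an injection
$$\mathcal O(P-x)\times\{0,\dots,t\}\to\mathcal O(P)\times\{0,\dots,m\},\qquad (g,s)\mapsto(h,k),$$
with $|h|+k=|g|+s$. As before, it only raises values on $U$ and changes nothing outside $B(x)$.

**Words.** Fix an order-preserving bijection $\lambda:U\to[m]$. The *word* of a map $f:U\to\mathbb Z$ lists $U$ by increasing value of $f$, with ties broken by increasing $\lambda$. Since $\lambda$ is order-preserving, $f$ is order-preserving exactly when its word lists $y$ before $z$ for all $y\prec z$.

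For a listing $w=(w_1,\dots,w_m)$ of $U$, put
$$D_i=\#\{j<i:\lambda(w_j)>\lambda(w_{j+1})\},\qquad T=t-1-D_m .$$
A map $f$ has word $w$ exactly when it increases weakly along $w$, and strictly at each descent. So $f$ has word $w$ and values in $[t]$ exactly when the numbers $c_i=f(w_i)-1-D_i$ satisfy
$$0\le c_1\le\dots\le c_m\le T.\tag{6}$$

**The injection.** Given $(g,s)$, take $w$ and $c_1,\dots,c_m$ for $f=g|_U$. Set $c_0=0$ and $c_{m+1}=T$. The integer intervals
$$[c_k+k,\ c_{k+1}+k],\qquad 0\le k\le m,$$
partition $\{0,\dots,T+m\}$. Also $T+m\ge t$, because $D_m\le m-1$. So there is a unique $k$ with $c_k\le s-k\le c_{k+1}$. Put
$$(c'_0,c'_1,\dots,c'_m)=(c_1,\dots,c_k,\ s-k,\ c_{k+1},\dots,c_m).$$
This sequence is weakly increasing, lies in $[0,T]$, and satisfies $c'_i\ge c_i$ for all $i$. Define
$$h(x)=1+c'_0,\qquad h(w_i)=1+D_i+c'_i,\qquad h=g\ \text{ outside }B(x).$$

By (6), $h|_U$ has word $w$ and values in $[t]$, so it is order-preserving. Since $1\le h(x)\le h(w_1)$, the map $h$ is order-preserving on $B(x)$. Every other relation $y\prec z$ has $y\notin B(x)$ and $z\ne x$, so $h(y)=g(y)\le g(z)\le h(z)$. Thus $h\in\mathcal O(P)$, and by construction $|h|=|g|+s-k$.

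From $h$ we recover $w$ and $c'$. Knowing $k$, we recover $s=c'_k+k$. Deleting $c'_k$ recovers $c_1,\dots,c_m$, and hence $g$. So the map is injective. ∎

## 5. Two consequences

**Corollary 4.** *The defect*
$$\Omega(P,t)\prod_{x\in P}b(x)-t^r(t+1)^{n-r}$$
*is in $\#\mathsf P$, even when $t$ is given in binary.*

*Proof.* Insert the elements of $P$ in the reverse order of a fixed linear extension. Give each maximal element an arbitrary value in $[t]$, and use the Lemma for every other element. This gives an injection
$$[t]^r\times\{0,\dots,t\}^{n-r}\ \longrightarrow\ \mathcal O(P)\times\prod_{x\in P}[b(x)].$$
The defect counts the elements of the target that lie outside the image. Membership in the image can be tested in polynomial time. Undo the steps one at a time by the recovery rule in the Lemma. At each step, check that the rule is defined, that it returns a valid pair $(g,s)$, and that this pair maps forward to the given one. ∎

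**Corollary 5.** *For $t\ge2$, equality holds in (1) if and only if $P$ is a disjoint union of chains with at most two elements each. For $t=1$, it holds if and only if $b(x)\le2$ for all $x$.*

*Proof.* If some $b(x)\ge3$, the bound of Theorem 2 is strictly larger than that of (1). So assume $b(x)\le2$ for all $x$. Each connected component of $P$ then consists of one element above an antichain of some size $j\ge0$. Both sides of (1) are multiplicative over components, and for one component (1) reads
$$\sum_{a=1}^t a^j\ \ge\ t\Big(\frac{t+1}2\Big)^j .$$
This is an equality if $j\le1$ or $t=1$. Otherwise it is strict, by strict convexity of $a\mapsto a^j$ on the positive reals. ∎
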